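\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\title[Optimal preparation of four- and five-qubit states]{Four- and five-qubit states: optimal circuits and characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

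\begin{document}

\begin{abstract}
We determine how many CNOT gates are needed to prepare an arbitrary pure state of four or five qubits when one-qubit gates are free. The answers are $6$ and $14$, and in both cases a single arrangement of the gates serves all states. The gate parameters are found as a zero of a section of a vector bundle over a closed manifold of circuits. We show that the top Stiefel--Whitney number of this bundle is nonzero by reducing it to a short calculation with polynomials over $\bF_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Every pure state of $n$ qubits can be obtained from $|0\dots0\rangle$ by a circuit of one-qubit gates and CNOT gates. The cost of such a circuit is customarily measured by the number of CNOT gates. Let $c(n)$ be the least $k$ such that every $n$-qubit state can be prepared exactly, up to a phase and without ancillas or measurements, at cost at most $k$. Finding $c(n)$ is one of the basic problems of circuit synthesis.

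The Schmidt decomposition gives $c(2)=1$, and \v Znidari\v c, Giraud and Georgeot \cite{ZGG} proved that $c(3)=3$. To our knowledge, no further value has been determined. Upper bounds come from recursive matrix factorizations. For the pair $(c(4),c(5))$ they are $(11,26)$ in \cite{BVMS}, $(9,26)$ in \cite{PB} and $(7,18)$ in \cite{LZZ}. See also \cite{ICKHC}, and \cite{KO} for a recent improvement of the general constructions. Lower bounds come from counting parameters \cite{SMB,PB,ICKHC}. The count, with the first gate treated separately, gives
\begin{equation}\label{lower}
c(n)\ge 2^{n-1}-\lfloor n/2\rfloor .
\end{equation}

Numerical optimization suggests that such counts are sharp. Six gates appear to suffice for random four-qubit states \cite{AYYS}, and similar evidence for unitaries is given in \cite{WKK}. The difficulty is that a circuit with a Jacobian of full rank is only guaranteed to reach an open set. To reach every state one needs a global argument. We give one for $n=4$ and $n=5$. Below, the symbol $ij$ stands for a CNOT gate between qubits $i$ and $j$, and arbitrary one-qubit gates are allowed before, between and after the listed gates.

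\begin{introthm}[cf.\ Theorem~\ref{four}]
We have $c(4)=6$. Every four-qubit state is prepared by a circuit with the gates
\[12,\ 14,\ 23,\ 13,\ 14,\ 23.\]
\end{introthm}

\begin{introthm}[cf.\ Theorem~\ref{five}]
We have $c(5)=14$. Every five-qubit state is obtained by preparing a state of the qubits $1,3,4,5$ and then applying a circuit with the gates
\[12,\ 23,\ 23,\ 12,\ 13,\ 14,\ 12,\ 13.\]
\end{introthm}

Let us outline the method. Up to one-qubit gates, a CNOT gate is specified by an unoriented axis in each of two Bloch spheres. Circuits with a given layout are therefore parametrized by an iterated $\bR\bP^2\times\bR\bP^2$-bundle. On this manifold each qubit defines a real vector bundle of rank three, and integrating out a gate is an explicit operator on polynomials in the Stiefel--Whitney classes of these bundles. The requirement that a circuit disentangles a given state is the vanishing of a section. To compute the corresponding characteristic class we restrict to stabilizer groups, following Quillen's work on extraspecial $2$-groups \cite{Q}. All calculations are done by hand and are included.

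The proofs establish the existence of the one-qubit gates but give no formula for them. We do not determine $c(n)$ for $n\ge6$.

\section{Preliminaries and generalities}

All cohomology is taken with coefficients in $\bF_2$, and Chern classes are reduced modulo $2$, so that $c_k=w_{2k}$. For a bundle $\pi$ whose fibre is a closed manifold, $\pi_*$ denotes integration along the fibre. We use two standard facts. First, if a real vector bundle of rank $d$ over a closed $d$-manifold has $w_d\ne0$, then each of its sections has a zero \cite{MS}. Second, let an elementary abelian $2$-group $\La$ act smoothly on a closed manifold $Y$ with finitely many fixed points. Then every equivariant class $f$ satisfies the localization formula
\begin{equation}\label{loc}
\pi_*f=\sum_{p\in Y^\La}\frac{f|_p}{w_{\mathrm{top}}(T_pY)}
\end{equation}
in the fraction field of $H^*(B\La)$, see \cite{AP}.

\subsection{Circuits and frames}

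Let $L\subset U(2^n)$ be the group of tensor products of one-qubit unitaries. It is a central extension of $SO(3)^n$ by the scalars $S^1$. We identify $\bR^3$ with the space of traceless Hermitian $2\times2$ matrices, so that unit vectors are involutions. If $a$ and $c$ are such involutions acting on two different qubits, put
\[\Gamma(a,c)=\frac{1+a}2+\frac{1-a}2\,c.\]
These operators are exactly the conjugates of CNOT gates by elements of $L$.

\begin{proposition}\label{count}
Inequality~\eqref{lower} holds for every $n\ge2$.
\end{proposition}
\begin{proof}
Move all one-qubit gates to the beginning of the circuit. A state of cost $k\ge1$ then has the form $\Gamma_k\cdots\Gamma_1\phi$ with $\phi$ a product state. Fix the pairs of qubits on which the gates act. The state $\Gamma_1\phi$ lies in $\bC\bP^3\times(\bC\bP^1)^{n-2}$, and each further gate has four parameters. There are finitely many layouts, so by Sard's theorem these states form a null set in $\bC\bP^{2^n-1}$ unless $2n+2+4(k-1)\ge2^{n+1}-2$.
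\end{proof}

\begin{definition}
A \textit{frame} is a coset $gL\in U(2^n)/L$. The frame $g'L$ is \textit{$k$ gates away} from $gL$ if $g^{-1}g'$ is given, up to a phase, by a circuit with $k$ CNOT gates. A \textit{family of frames} is a smooth map from a closed manifold $M$ to $U(2^n)/L$.
\end{definition}

Any principal $L$-bundle has an associated complex bundle $\cH$ of rank $2^n$ and oriented real bundles $R_1,\dots,R_n$ of rank three. We set
\[u_j=w_2(R_j),\qquad s_j=w_3(R_j).\]
For a family of frames, $\cH$ is the trivial bundle $M\times\bC^{2^n}$. The fibre of $R_j$ at $gL$ consists of the operators $gag^{-1}$, where $a\in\bR^3$ acts on qubit $j$.

\subsection{Stabilizer groups}

Let $E\simeq\bF_2^{2n}$ be the image of the Pauli group in $SO(3)^n$. It has the basis $X_j,Z_j$, the dual coordinates $x_j,z_j$ and the standard symplectic form $\omega$. Restriction to $E$ embeds
\[P=H^*(BSO(3)^n)=\bF_2[u_j,s_j]\quad\text{into}\quad Q=H^*(BE)=\bF_2[x_j,z_j],\]
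with $u_j=x_j^2+x_jz_j+z_j^2$ and $s_j=x_jz_j(x_j+z_j)$. The three forms $x_j,z_j,x_j+z_j$ are the \textit{roots} of qubit $j$. Each root $a$ satisfies $a^3=u_ja+s_j$. For a set $A$ of qubits define
\[\theta_i^A=\sum_{j\in A}\big(x_j^{2^i}z_j+x_jz_j^{2^i}\big)\in P.\]
The summands for $i=1,2,3$ are $s_j$, $u_js_j$ and $u_j^3s_j+s_j^3$. We omit $A$ when it consists of all qubits. Put $I=(\theta_1,\dots,\theta_n)\subset P$, and write $f\equiv f'$ if $f-f'\in IQ$. Since $Q$ is free over $P$, we have $IQ\cap P=I$.

Every Lagrangian subspace $\La\subset E$ lifts to a \textit{stabilizer group} in $L$, for which $\bC^{2^n}$ is the regular representation. For a partition of the qubits into sets $A$ and $B$ we write $E=E_A\oplus E_B$, and call $\La$ \textit{split} if it is a sum of Lagrangians in $E_A$ and $E_B$. Parts (a) and (b) of the next lemma adapt the argument of \cite{Q}.

\begin{lemma}\label{detect}
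Put $d_m=\sum_{i=1}^m(2^i+1)$.
\begin{enumerate}[label=(\alph*)]
\item A polynomial $f\in Q$ satisfies $f\equiv0$ if and only if it restricts to the zero polynomial on every Lagrangian.
\item The map $P\to H^*(BL)$ kills $I$, and $P/I\to H^*(BL)$ is an isomorphism in degrees below $2^{n+1}$.
\item If a homogeneous $f$ has degree less than $d_n-d_{|A|}-d_{|B|}$ and restricts to zero on every nonsplit Lagrangian, then $f\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Phi$ be the Frobenius map of $E\otimes\overline{\bF}_2$, so that $\theta_i(v)=\omega(\Phi^iv,v)$. If $\theta_1,\dots,\theta_n$ vanish at $v$, then $v,\Phi v,\dots,\Phi^nv$ are pairwise orthogonal and hence linearly dependent. Their span is thus $\Phi$-stable and isotropic, so it lies in a Lagrangian defined over $\bF_2$. Conversely, the $\theta_i$ vanish on every such Lagrangian. Hence they form a regular sequence. The number of Lagrangians is $\prod_{i=1}^n(2^i+1)$, which is the product of the degrees of the $\theta_i$. The complete intersection is therefore generically reduced. Being Cohen--Macaulay, it is reduced.

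(b) Consider the Serre spectral sequence of $BS^1\to BL\to BSO(3)^n$. For the group $U(2)$, the generator $t\in H^2(BS^1)$ transgresses to $w_3$. So for $L$ it transgresses to $\theta_1$. Transgression commutes with Steenrod squares and $\mathrm{Sq}^{2^i}\theta_i=\theta_{i+1}$. Hence $t^{2^{i-1}}$ transgresses to $\theta_i$. As $\theta_1,\dots,\theta_n$ is regular, these $n$ differentials leave $(P/I)\otimes\bF_2[t^{2^n}]$.

(c) By (a), the ideal $J\subset Q$ generated by the $\theta_i^A$ with $i\le|A|$ and the $\theta_i^B$ with $i\le|B|$ is the ideal of the union of the split Lagrangians. Thus $IQ\subset J$ and $fJ\subset IQ$. Both ideals are complete intersections of codimension $n$. In this situation $(IQ:J)$ is generated by $IQ$ and the determinant of a matrix expressing the first sequence in terms of the second, see \cite[Section~21.10 and Exercise~21.23]{E}. The determinant has degree $d_n-d_{|A|}-d_{|B|}$.
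\end{proof}

Write $\Sp(A)$ for the symplectic group of $E_A$. Its elements are induced by conjugation with Clifford unitaries on the qubits in $A$. By Witt's theorem, $\Sp(A)\times\Sp(B)$ moves any Lagrangian to one generated by several \textit{Bell pairs} $X_iX_j,Z_iZ_j$ with $i\in A$ and $j\in B$, together with the $Z_k$ for all remaining qubits. The orbit is determined by the number of Bell pairs.

\subsection{Pairs of qubits}

For $A=\{i,j\}$ we define
\[\sigma_A=u_i+u_j,\qquad\kappa_A=u_i^2+u_iu_j+u_j^2,\qquad\la_A=u_iu_j(u_i+u_j)+s_is_j.\]
Expanding the right-hand side shows that
\begin{equation}\label{theta3}
\theta_3^A=\kappa_A\theta_2^A+\la_A\theta_1^A+(\theta_1^A)^3.
\end{equation}
The group $\Sp(A)$ fixes all $\theta_m^A$. It is generated by the two one-qubit groups, which fix $P$, and by the substitution $z_i\mapsto z_i+x_j$, $z_j\mapsto z_j+x_i$. With $a=x_i$, $c=x_j$ and $w=a+c$, this substitution acts by
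\begin{equation}\label{subst}
u_i\mapsto u_i+cw,\qquad u_j\mapsto u_j+aw,\qquad s_i\mapsto s_i+acw,\qquad s_j\mapsto s_j+acw.
\end{equation}

\begin{lemma}\label{shift}
Every $g\in\Sp(A)$ translates the set of six roots of $A$ by a linear form $w_g$, and
\[g^*\sigma_A=\sigma_A+w_g^2,\qquad g^*\kappa_A=\kappa_A+w_g\theta_1^A,\qquad g^*\la_A=\la_A+w_g\theta_2^A.\]
\end{lemma}
\begin{proof}
The assertions are stable under composition, so it suffices to consider~\eqref{subst}. This substitution exchanges $a$ and $c$ between the two triples of roots and then adds $w$ to all six. The formula for $\sigma_A$ is clear. The cubic equations for $a$ and $c$ give $(u_i+cw)(u_j+aw)=u_iu_j+w^4+w\theta_1^A$, which proves the formula for $\kappa_A=\sigma_A^2+u_iu_j$. The last formula follows from~\eqref{theta3} after cancelling $\theta_1^A$.
\end{proof}

\begin{lemma}\label{chern}
For $n=2$ we have $c_1(\cH)=0$ and $c_2(\cH)=u_1^2+u_1u_2+u_2^2$.
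\end{lemma}
\begin{proof}
By Lemma~\ref{detect} we may restrict to a stabilizer group. If $\chi,\chi'$ generate its characters, then $c(\cH)=(1+\chi^2)(1+\chi'^2)(1+\chi^2+\chi'^2)$. In the split case we can take $u_1=\chi^2$ and $u_2=\chi'^2$. In the nonsplit case $u_1=u_2=\chi^2+\chi\chi'+\chi'^2$. Both cases agree with the claim.
\end{proof}

\section{Gates as fibre integrals}

We describe three ways of extending a family of frames $M$. Throughout this section $A=\{i,j\}$ is a pair of qubits.

\subsection{One gate}

Consider $\pi:\bP(R_i)\times_M\bP(R_j)\to M$ with its tautological line bundles $\ell_a$ and $\ell_c$. To a point given by a frame $gL$ and unit vectors $\pm a$, $\pm c$ we assign the frame $\Gamma(a,c)gL$. It is one gate away from $gL$. It does not depend on the signs, because $\Gamma(-a,c)=\Gamma(a,c)c$ and $\Gamma(a,-c)=\Gamma(a,c)a$. We say that this family is obtained by \textit{adding the gate $ij$}.

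Conjugation by $\Gamma(a,c)$ fixes $a$ and sends a vector $b\in R_i$ orthogonal to $a$ to the operator $bc$. Hence the new bundle of qubit $i$ is $\ell_a\oplus(\ell_a^\perp\otimes\ell_c)$, and symmetrically for qubit $j$. Write $a$ and $c$ also for $w_1(\ell_a)$ and $w_1(\ell_c)$. Since $w(\ell_a^\perp)=1+a+(u_i+a^2)$, the classes of the new family are given by~\eqref{subst}.

Consequently, a polynomial $f\in P$ in the new classes integrates to a polynomial $T_{ij}f$ in the old ones. To find it, substitute~\eqref{subst} and replace the powers of $a$ according to the table
\[
\begin{array}{c|ccccccccc}
m&0&1&2&3&4&5&6&7&8\\\hline
\int a^m&0&0&1&0&u_i&s_i&u_i^2&0&u_i^3+s_i^2
\end{array}
\]
which follows from $a^3=u_ia+s_i$. The powers of $c$ are replaced in the same way. The operator $T_{ij}$ lowers degrees by four, preserves $I$ and is linear over the variables of the other qubits.

\begin{lemma}\label{table}
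Write $u,s,v,t$ for $u_i,s_i,u_j,s_j$. The operator $T_{ij}$ commutes with exchanging $(u,s)$ and $(v,t)$. It kills the monomials in these variables whose degree is at most $3$ or equal to $5$, and it maps
\begin{align*}
u^2&\mapsto1,& uv&\mapsto0,\\
u^3,\ s^2,\ st&\mapsto u+v,& u^2v&\mapsto u,\\
u^2s&\mapsto s+t,& u^4&\mapsto uv,\\
u^3v,\ us^2,\ vs^2&\mapsto u^2+v^2,& u^2v^2&\mapsto0,\\
u^2s^2&\mapsto u^3+v^3+s^2+t^2,& v^2s^2&\mapsto u^3+v^3,\\
uv^4&\mapsto u^3+u^2v+uv^2+s^2+st.
\end{align*}
\end{lemma}
\begin{proof}
The ring $P$ vanishes in degree one and in negative degrees, which gives the vanishing statement. Each listed value is one application of the rule above. The longest is
\[
\int(u+ac+c^2)(v^4+a^8+a^4c^4)=\int\big(ua^4c^4+a^8c^2+a^5c^5+a^4c^6\big)=u^2v+u^3+s^2+st+uv^2.\qedhere
\]
\end{proof}

\subsection{Two gates on the same pair}

The traceless Hermitian operators on the pair $A$ form the bundle
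\begin{equation}\label{so6}
R_i\oplus R_j\oplus(R_i\otimes R_j)\simeq\wedge^2(R_i\oplus R_j).
\end{equation}
Here $R_i\simeq\wedge^2R_i$, $R_j\simeq\wedge^2R_j$, and the product $ac$ corresponds to $a\wedge c$. Up to normalization this is the classical isomorphism $\mathfrak{su}(4)\simeq\mathfrak{so}(6)$. It identifies the frames obtained from a given one by a unitary on $A$ with the unoriented $3$-planes $F\subset R_i\oplus R_j$. The new bundles are
\[\wedge^2F=F\otimes\det F\qquad\text{and}\qquad\wedge^2F^\perp=F^\perp\otimes\det F.\]
Let $\pi:\Gr_3(R_i\oplus R_j)\to M$ be this family. For $f\in P$, evaluated on the new classes, we define
\[D_{ij}f=\pi_*\big(w_1(F)f\big).\]
This is an operator on $P$ of degree $-8$. The following lemma restates the known description of operators of cost two \cite{SMB,VD}.

\begin{lemma}\label{twogates}
The line bundle $\det F$ has a section at whose zeros the new frame is two gates $ij$ away from the old one.
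\end{lemma}
\begin{proof}
Take the determinant of the projection $F\to R_j$. Where it vanishes, one of the three principal angles between $F$ and $R_i$ is zero. Then $F=\exp(\alpha\, a\wedge c+\beta\, a'\wedge c')R_i$ for orthonormal pairs $a,a'\in R_i$ and $c,c'\in R_j$. Up to one-qubit gates, the corresponding unitary has the form
\[e^{\sqrt{-1}(\alpha' X\otimes X+\beta' Z\otimes Z)}=\mathrm{CNOT}\cdot\big(e^{\sqrt{-1}\alpha' X}\otimes e^{\sqrt{-1}\beta' Z}\big)\cdot\mathrm{CNOT}.\qedhere\]
\end{proof}

\begin{lemma}\label{D}
The operator $D=D_{ij}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is linear over all $\theta_m^A$ and over the variables of the other qubits. Modulo $(\theta_1^A,\theta_2^A)$ it is also linear over $\kappa_A$ and $\la_A$.
\item For every $f\in P$ there is an $\Sp(A)$-invariant $f^\circ\in P$ such that $g^*Df=Df+w_gf^\circ$ for all $g\in\Sp(A)$.
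\item $D(u_i^2\sigma_A^2)=D(u_j^2\sigma_A^2)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $E$-fixed $3$-planes correspond to the $3$-subsets $K$ of the six roots. Let $w_K$ be the sum of the roots in $K$. At the fixed point $K$, the new triples of roots are $K$ and its complement, both translated by $w_K$. Let $f_K$ be the value of $f$ there. By~\eqref{loc},
\[Df=\sum_K\frac{w_Kf_K}{e_K},\qquad f^\circ:=\pi_*f=\sum_K\frac{f_K}{e_K},\qquad e_K=\prod_{a\in K,\ c\notin K}(a+c).\]
Translating all six roots by $w_g$ leaves $f_K$ and $e_K$ unchanged and adds $w_g$ to $w_K$. This proves (b).

Every $K$ is reached by exchanging roots one at a time. Each exchange is a substitution~\eqref{subst}, up to one-qubit changes of coordinates. Hence $f_K=g^*f$ for some $g\in\Sp(A)$ with $w_g=w_K$. So $D$ is linear over invariants, and Lemma~\ref{shift} gives
\[D(\kappa_Af)=\kappa_ADf+\theta_1^A\,\pi_*\big(w_1(F)^2f\big),\]
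with the analogous formula for $\la_A$ and $\theta_2^A$. This proves (a).

The constants in (c) can be computed on the fibre $\Gr_3(\bR^6)$. There the new $\sigma_A$ is $w_1(F)^2$, and the new $u_i,u_j$ are the Schubert classes $S_2$ and $S_{11}$. Pieri's rule gives $\int S_1^5S_2^2=\int S_1^5(S_{31}+S_{22})=5+6$, which is odd. The case of $S_{11}$ follows by duality.
\end{proof}

\subsection{Splitting off a qubit}

Let $G_A\to M$ be the bundle of traceless Hermitian involutions $O$ on the pair $A$. Its fibre is $\Gr_2(\bC^4)$. Under~\eqref{so6}, involutions correspond to oriented $2$-planes $\Pi\subset R_i\oplus R_j$. The traceless Hermitian operators on the two eigenspaces of $O$ form the bundles $\wedge^2_\pm\Pi^\perp$. We put
\[y_A=w_2(\Pi^\perp)=w_2(\wedge^2_\pm\Pi^\perp).\]
The second expression makes sense for any bundle with structure group $PU(4)$.

\begin{lemma}\label{split}
\begin{enumerate}[label=(\alph*)]
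\item We have $y_A^3+\kappa_Ay_A+\la_A=0$.
\item Over $\bP(R_i)\times_MG_A$ there is a real bundle of rank four whose class $w_4$ integrates to $y_A+u_j$ on $G_A$. It has a section such that, at each zero, $O$ is a one-qubit operator on qubit $j$ in a frame one gate $ij$ away from the given one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon=w_2(\Pi)$. The identity $w(\Pi)w(\Pi^\perp)=w(R_i)w(R_j)$ gives
\[\varepsilon=y_A+\sigma_A,\qquad w_4(\Pi^\perp)=u_iu_j+\varepsilon y_A,\qquad\varepsilon\, w_4(\Pi^\perp)=s_is_j.\]
This proves (a).

For (b), view the orthogonal projection $\Pi\to\ell_a^\perp\subset R_i$ as a section of $\Hom(\Pi,\ell_a^\perp)$. The top class of this bundle is $\varepsilon^2+\varepsilon a^2+(u_i+a^2)^2$, which integrates to $\varepsilon+u_i=y_A+u_j$. At a zero we have $\Pi\subset\ell_a\oplus R_j$. Therefore
\[O=\frac{1+a}2\,o_++\frac{1-a}2\,o_-\]
for some unit vectors $o_\pm\in R_j$. Choose a unit vector $c\in R_j$ such that the half-turn about $c$ takes $o_+$ to $o_-$. Then $O=\Gamma(a,c)\,o_+\Gamma(a,c)$.
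\end{proof}

\section{Four qubits}

Let $n=4$, $A=\{1,4\}$ and $B=\{2,3\}$. Consider $\pi:G_A\times_MG_B\to M$. Let $\mathcal E$ be the quotient of $\cH$ by the common $(+1)$-eigenspace of $O_A$ and $O_B$. It is a complex bundle of rank $12$. Put
\[k=\kappa_A+\kappa_B,\qquad l=\la_A+\la_B,\qquad\tau=\sigma_A+\sigma_B,\]
\[W_0=k^2+\tau(\theta_1^A)^2,\qquad W_1=kl+\tau\theta_1^A\theta_2^A,\qquad W_2=l^2+\tau(\theta_2^A)^2.\]

\begin{proposition}\label{ranktwo}
For $p,q\in\{0,1\}$ we have $\pi_*\big(c_{12}(\mathcal E)\,y_A^py_B^q\big)=W_{p+q}$.
\end{proposition}
\begin{proof}
The left-hand side is a characteristic class of $L$-bundles of degree at most $12$, so it lies in $P/I$. It is defined already for the larger structure group $U(4)\otimes U(4)$. Hence its restrictions to stabilizer groups that are conjugate in this group agree, and it is invariant under $\Sp(A)\times\Sp(B)$ modulo $IQ$.

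The right-hand side is invariant as well. Indeed, $\theta_m^A\equiv\theta_m^B$, so~\eqref{theta3} gives $k\theta_2^A+l\theta_1^A\equiv0$, and invariance follows from Lemma~\ref{shift}. Since $d_4-2d_2=18$, Lemma~\ref{detect}(c) leaves two Lagrangians to check.

Suppose that $\La$ consists of Bell pairs on the qubits $1,2$ and $4,3$. Then $k=l=\tau=0$. Also $\La$ projects onto $E_A$, so it fixes no traceless involution on $A$. Both sides vanish.

Suppose that $\La=\langle X_1X_2,Z_1Z_2,Z_3,Z_4\rangle$. Write $u=u_1=u_2$, $s=s_1=s_2$ and $\gamma=u_3+u_4$, and note that $s_3=s_4=0$. The fixed points are $(\pm Z_4,\pm Z_3)$. At three of them $\mathcal E$ contains the trivial character, so they contribute zero. At $(Z_4,Z_3)$ it consists of the twelve characters that are nontrivial on $\langle Z_3,Z_4\rangle$. The tangent space consists of the eight characters that are nontrivial on exactly one of $Z_3,Z_4$. Moreover $y_A=y_B=u$ there. So~\eqref{loc} gives
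\[u^{p+q}\prod_{\chi\in\langle x_1,z_1\rangle}(\gamma+\chi^2)=u^{p+q}(\gamma^4+u^2\gamma^2+s^2\gamma).\]
On the other hand, $k=\gamma(u+\gamma)$, $l=uk$, $\tau=\gamma$, $\theta_1^A=s$ and $\theta_2^A=us$. Thus $W_{p+q}$ takes the same value.
\end{proof}

It follows that $c_{12}(\mathcal E)(y_A+u_4)(y_B+u_3)$ integrates to $W_2+(u_3+u_4)W_1+u_3u_4W_0$. We have $\theta_2^A+u_4\theta_1^A=s_1\sigma_A$ and $\theta_2^B+u_3\theta_1^B=s_2\sigma_B$, so this class equals
\[W=(l+u_4k)(l+u_3k)+\tau s_1s_2\sigma_A\sigma_B.\]

\begin{proposition}\label{fournumber}
We have $T_{14}T_{23}T_{13}W=1$.
\end{proposition}
\begin{proof}
On a polynomial of degree eight, $T_{14}T_{23}$ returns the sum of the coefficients of the monomials $u_i^2u_j^2$ with $i\in A$ and $j\in B$. The operator $T_{13}$ is linear over $u_2,s_2,u_4,s_4$. We may therefore set $s_2=s_4=0$, after which
\begin{align*}
l+u_4k&=(u_4+u_2)(u_4+u_3)(u_4+u_2+u_3),\\
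l+u_3k&=(u_3+u_1)(u_3+u_4)(u_3+u_1+u_4).
\end{align*}
Expand the product in $u_2$ and $u_4$. Only four coefficients matter, and Lemma~\ref{table} gives their images:
\[
\begin{array}{c|c|c}
\text{monomial}&\text{coefficient}&\text{image under }T_{13}\\\hline
1&0&0\\
u_2^2&u_1^2u_3^2+u_3^4&u_1u_3\\
u_4^2&u_1^2u_3^2+u_1u_3^3&u_1^2+u_3^2\\
u_2^2u_4^2&u_1^2+u_3^2&0
\end{array}
\]
The only contributing monomial is $u_4^2u_3^2$.
\end{proof}

\begin{theorem}\label{four}
Every four-qubit state $\psi$ is mapped to a product state by a circuit with the gates $14,\ 23,\ 13,\ 14,\ 23,\ 12$. In particular, $c(4)=6$.
\end{theorem}
\begin{proof}
Start with the standard frame $L$ and add the gates $14$, $23$, $13$. This gives a family $M$ of dimension $12$. The fibre product over $M$ of $G_A$, $G_B$, $\bP(R_1)$ and $\bP(R_2)$ is a closed manifold of dimension $32$. Over it, take the sum of $\mathcal E$ and the two bundles from Lemma~\ref{split}(b), for $(i,j)=(1,4)$ and $(2,3)$. The sum has real rank $32$, and its top Stiefel--Whitney number is $T_{14}T_{23}T_{13}W=1$.

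Thus the section of $\mathcal E$ given by $\psi$ and the two sections from Lemma~\ref{split}(b) have a common zero. At this point $O_A\psi=O_B\psi=\psi$. After one more gate on each of $A$ and $B$, we reach a frame $gL$ in which $O_A$ and $O_B$ are one-qubit operators on qubits $4$ and $3$. So $g^{-1}\psi$ is the product of states of these two qubits and a state of qubits $1,2$. By the Schmidt decomposition, one gate $12$ makes the latter a product state. The lower bound is Proposition~\ref{count}.
\end{proof}

Inverting the circuit gives Theorem A.

\section{Five qubits}

We will split off one of five qubits with eight gates. Qubit $5$ is left untouched, and qubit $4$ is used once, as a control. All frames in this section are therefore frames of the first three qubits, and we take $n=3$ in the notation of the first two sections. We abbreviate
\[(u,s)=(u_1,s_1),\qquad(v,t)=(u_2,s_2),\qquad(r,\rho)=(u_3,s_3).\]
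Consider $\pi:G_{\{1,2\}}\to M$ and put $y=y_{\{1,2\}}$. Let $\cN\subset\cH$ be the $(-1)$-eigenbundle of $O$. It has rank four, and we write $\alpha=c_4(\cN)$. Its fibre is the tensor product of an eigenspace in the pair $\{1,2\}$ with qubit $3$. So Lemma~\ref{chern} gives
\[c_1(\cN)=0,\qquad c_2(\cN)=h(y),\qquad\text{where }h(y)=y^2+yr+r^2.\]

\begin{lemma}\label{remainder}
Let $f$ be a polynomial in $y$ with coefficients in $P$. Then $\pi_*(\alpha f)$ is the value at $y=r$ of the remainder of $f$ modulo
\begin{equation}\label{cubic}
(y+u)(y+v)(y+u+v)+st.
\end{equation}
\end{lemma}
\begin{proof}
The polynomial~\eqref{cubic} is the cubic of Lemma~\ref{split}(a), so it suffices to show that $\pi_*(\alpha y^m)=r^m$ for $m\le2$. As in Proposition~\ref{ranktwo}, both sides are invariant under $\Sp(\{1,2\})$. Their degree is less than $d_3-d_2-d_1=6$. Hence we only have to restrict to $\La=\langle X_1X_3,Z_1Z_3,Z_2\rangle$. The fixed points are $\pm Z_2$. At $-Z_2$ the bundle $\cN$ contains the trivial character. At $Z_2$, both $\cN$ and the tangent space consist of the four characters that are nontrivial on $Z_2$, and $y=u=r$. Now apply~\eqref{loc}.
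\end{proof}

Let $H\in P$ be the polynomial of degree $18$ that this lemma assigns to $f=(y+v)h(y)^4$. From now on $\sigma,\kappa,\la$ refer to the pair $\{2,3\}$.

\begin{proposition}\label{DH}
There are constants $\epsilon,\epsilon'\in\bF_2$ such that
\[D_{23}H\equiv\kappa\la+u\kappa^2+\epsilon\,u^2s^2+\epsilon'\kappa s^2.\]
\end{proposition}
\begin{proof}
We first work modulo the ideal $(s,\theta_1^{\{2,3\}},\theta_2^{\{2,3\}})$. It is preserved by $D_{23}$ and is contained in $I+(s)$. The cubic~\eqref{cubic} now factors. So the remainder of $f$ is $y+v$ times the linear polynomial interpolating $h^4$ at $u$ and $u+v$. Since $h(u+v)=h(u)+v\sigma$ and $v\sigma=r^2+\kappa$, we get
\[H=\sigma\big(h(u)^4+(r+u)(r^2+\kappa)^3\sigma\big).\]
The elements $r,v,\sigma$ are the roots of $X^3+\kappa X+\la_0$, where $\la_0=rv\sigma$. Hence $\bF_2[r,v]$ is free over $\bF_2[\kappa,\la_0]$ with basis $r^i\sigma^j$, where $i\le2$ and $j\le1$. Also $\sigma\rho=\theta_2^{\{2,3\}}+v\theta_1^{\{2,3\}}$, so we may replace $\sigma\la_0$ by $\sigma\la$. By Lemma~\ref{D}(a),(c), it follows that $D_{23}H$ is the coefficient of $r^2\sigma$ in the bracket, with $\la$ in place of $\la_0$. The term $h(u)^4$ is a polynomial in $u$ and $r$, so it does not contribute. The cubic equation for $r$ gives
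\[r(r^2+\kappa)^3=\la_0(\kappa r^2+\la_0r+\kappa^2),\qquad(r^2+\kappa)^3=\kappa^2r^2+\kappa\la_0r+\kappa^3+\la_0^2.\]
We conclude that the polynomial
\[\Delta=D_{23}H+\kappa(\la+u\kappa)\]
of degree $10$ lies in $I+(s)$.

We have $\theta_1^{\{2,3\}}\equiv s$ and $\theta_2^{\{2,3\}}\equiv us$. So, by Lemma~\ref{shift}, every $g\in\Sp(\{2,3\})$ fixes $\la+u\kappa$ modulo $IQ$ and satisfies $g^*\kappa\equiv\kappa+w_gs$. Together with Lemma~\ref{D}(b), this gives a polynomial $\Delta^\circ\in P$, independent of $g$, such that
\begin{equation}\label{cocycle}
g^*\Delta\equiv\Delta+w_g\Delta^\circ.
\end{equation}

Restrict to $\La=\langle X_1X_2,Z_1Z_2,Z_3\rangle$. There $v=u$, $t=s$, $r=z_3^2$ and $\rho=0$. The restriction of $\Delta$ is a polynomial of degree $10$ in $u,r,s$ that is divisible by $s$. Hence
\[\Delta|_\La=s^2(\epsilon_1u^2+\epsilon_2ur+\epsilon_3r^2).\]
The substitution~\eqref{subst} on the pair $\{2,3\}$ preserves $\La$. On $\La$ it has $w_g=x_2$ and sends $r$ to $r+x_2^2$. Thus~\eqref{cocycle} and $x_2^3=ux_2+s$ give
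\[\Delta^\circ|_\La=s^2\big((\epsilon_2+\epsilon_3)ux_2+\epsilon_3s\big).\]
The left-hand side is a polynomial in $u,r,s$, so $\epsilon_2=\epsilon_3$. Put $\epsilon'=\epsilon_3$ and $\epsilon=\epsilon_1+\epsilon_3$. The two polynomials
\[\Delta+\epsilon u^2s^2+\epsilon'\kappa s^2\qquad\text{and}\qquad\Delta^\circ+\epsilon's^3\]
again satisfy~\eqref{cocycle}, and both vanish on $\La$. So the first one vanishes on the orbit of $\La$, which consists of all Lagrangians that are nonsplit for $\{1\}\sqcup\{2,3\}$. It vanishes on the split ones because it lies in $I+(s)$. Lemma~\ref{detect}(a) completes the proof.
\end{proof}

The values of $\epsilon$ and $\epsilon'$ will not be needed.

\begin{proposition}\label{fivenumber}
We have $T_{13}T_{12}\big((u^3+s^2)\cdot T_{13}T_{12}D_{23}H\big)=1$.
\end{proposition}
\begin{proof}
We have $\kappa\la=v^4r+vr^4+(v^2+vr+r^2)t\rho$ and $u\kappa^2=uv^4+uv^2r^2+ur^4$. Lemma~\ref{table} gives
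\[
\begin{array}{c|c|c}
f&T_{12}f&T_{13}T_{12}f\\\hline
\kappa\la&uvr+(s+t)\rho&u+r\\
u\kappa^2&u^3+u^2v+uv^2+s^2+st+vr^2&0\\
u^2s^2&u^3+v^3+s^2+t^2&0\\
\kappa s^2&u^3+v^3+r(u^2+v^2)+r^2(u+v)&v
\end{array}
\]
Hence $T_{13}T_{12}D_{23}H=u+r+\epsilon'v$. By the same lemma, $T_{12}$ kills $(u^3+s^2)r$ and $(u^3+s^2)v$, and it maps $(u^3+s^2)u$ to $u^2+uv+v^2$. Finally, $T_{13}(u^2+uv+v^2)=1$.
\end{proof}

\begin{theorem}\label{five}
Every five-qubit state $\psi$ is mapped to the product of a state of qubit $2$ and a state of the other four qubits by a circuit with the gates $13,\ 12,\ 14,\ 13,\ 12,\ 23,\ 23,\ 12$. In particular, $c(5)=14$.
\end{theorem}
\begin{proof}
Write $\psi=\sum_{p,q}\psi_{pq}\otimes|p\rangle\otimes|q\rangle$ with $\psi_{pq}\in\bC^8$, where $p$ refers to qubit $4$ and $q$ to qubit $5$. Starting with the standard frame of three qubits, we build a closed manifold in five steps.
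\begin{enumerate}
\item Add the gates $13$ and $12$.
\item Pass to $\bP(R_1)$ without changing the frame. Denote the tautological involution by $\pm O'$, the line bundle it spans by $\ell$, and put $b=w_1(\ell)$.
\item Add the gates $13$ and $12$.
\item Pass to the family $\Gr_3(R_2\oplus R_3)$.
\item Pass to the fibre product of $\bP(R_1)$ and $G_{\{1,2\}}$.
\end{enumerate}
The dimension is $8+2+8+9+10=37$. Over this manifold take the sum of $\cN^{\oplus2}\oplus(\cN\otimes\ell)^{\oplus2}$ and the bundles from Lemmas~\ref{twogates} and~\ref{split}(b). Its real rank is $32+1+4=37$.

Let us compute its top Stiefel--Whitney number. Write $c_m=c_m(\cN)$. The bundle $\cN\oplus\cN^\perp$ is trivial and $c_1=0$, so $c(\cN^\perp)=1+c_2+c_3+(\alpha+c_2^2)$. The remaining terms of $c(\cN)c(\cN^\perp)=1$ give
\[c_3^2=c_2^3,\qquad c_2^2c_3=0,\qquad\alpha^2=\alpha c_2^2.\]
In particular $c_2^5=0$ and $\alpha^4=\alpha c_2^6=0$. Also $b^{16}=0$, since $b$ is pulled back from a manifold of dimension $10$. Therefore
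\[c_4(\cN)^2c_4(\cN\otimes\ell)^2=\alpha^2(b^8+c_2b^4+c_3b^2+\alpha)^2=\alpha\,h(y)^4\,b^8.\]
We now integrate the five steps in reverse order. Step (5) gives $H$, step (4) applies $D_{23}$, and step (3) applies $T_{13}T_{12}$. Step (2) turns $b^8$ into $u^3+s^2$, and step (1) applies $T_{13}T_{12}$ again. By Proposition~\ref{fivenumber}, the result is $1$.

Projecting $\psi_{00}$ and $\psi_{01}$ to $\cN$ gives two sections of $\cN$. Projecting $O'\psi_{10}$ and $O'\psi_{11}$ gives two sections of $\cN\otimes\ell$. These four sections and those of Lemmas~\ref{twogates} and~\ref{split}(b) have a common zero. At this point $O$ fixes the vector
\[\psi'=\sum_q\big(\psi_{0q}\otimes|0\rangle+O'\psi_{1q}\otimes|1\rangle\big)\otimes|q\rangle.\]

Let $g_1L$ be the frame after step (1). By the two lemmas, $O$ is a one-qubit operator on qubit $2$ in a frame $g_1g_2L$, where $g_2^{-1}$ is a circuit with the gates $13,12,23,23,12$. The involution $g_1^{-1}O'g_1$ acts on qubit $1$ only, and
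\[g_2^{-1}\cdot\Gamma(Z_4,\,g_1^{-1}O'g_1)\cdot g_1^{-1}\psi=(g_1g_2)^{-1}\psi'.\]
The circuit on the left has the required layout. The vector on the right is fixed by a traceless involution on qubit $2$, so this qubit splits off. Theorem~\ref{four} now gives $c(5)\le8+6$, and Proposition~\ref{count} gives $c(5)\ge14$.
\end{proof}

Inverting the circuit gives Theorem B.

\begin{remark}
By the proof of Proposition~\ref{count}, almost every state of four or five qubits has cost exactly $6$ or $14$, respectively. Together with \cite{ZGG}, our results show that~\eqref{lower} is an equality for $2\le n\le5$. Whether it is an equality for all $n$ remains open. The next case asks whether $c(6)=29$.
\end{remark}

\end{document}
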